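\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wotimes}{\widehat{\otimes}}
\newcommand{\Lb}{\mathbb L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mT}{\mathcal T}
\newcommand{\mW}{\mathcal W}
\newcommand{\Hc}{\mathcal H}
\newcommand{\CBorn}{\mathsf{CBorn}}
\newcommand{\Comm}{\mathsf{Comm}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\lt}{\langle}
\newcommand{\gt}{\rangle}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title[Dagger localizations and homotopy epimorphisms]{Dagger Localizations As Homotopy Epimorphisms: A Proof Without Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

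\begin{abstract}
Bambozzi and Ben-Bassat proved that a morphism of dagger affinoid algebras over a valued field, Archimedean or not, defines an affinoid subdomain exactly when it is a homotopy epimorphism of complete bornological algebras. Both halves of their proof rest on the dagger versions of the Gerritzen--Grauert theorem and of Tate's acyclicity theorem. In this article we give a direct proof that uses neither. One implication comes from a single Koszul complex. The other comes from the fact that, by overconvergence, an epimorphism which is surjective on spectra is finite.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Affinoid subdomains are defined by a universal property which refers to points. To treat analytic geometry as algebraic geometry relative to a monoidal category, one needs a description of them which refers only to modules. Ben-Bassat and Kremnizer \cite{BeKr} found such a description for non-Archimedean affinoid algebras. Bambozzi and Ben-Bassat \cite[Section 5]{BaBe} found it for dagger affinoid algebras over any complete non-trivially valued field: a morphism $A\to B$ is a dagger affinoid localization if and only if it is a homotopy epimorphism, and in that case $C\wotimes^{\Lb}_AB\cong C\wotimes_AB$ for every dagger affinoid $A$-algebra $C$. The characterization of Stein domains in \cite{BBK} is deduced from this theorem. For complex Stein spaces, Aristov and Pirkovskii \cite{AP} characterized open embeddings by flatness-type conditions on Fr\'echet algebras.

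The proof in \cite{BaBe}, like the one in \cite{BeKr}, goes from local to global. It treats Weierstrass, Laurent and rational domains in turn, and reaches a general subdomain by the Gerritzen--Grauert theorem and Tate acyclicity. For the converse it applies the Gerritzen--Grauert theorem again, studies the resulting Runge immersions, and glues. The dagger versions of these tools occupy Chapters 4 and 5 and part of Chapter 6 of \cite{Bam}. The Archimedean Gerritzen--Grauert theorem needs its own proof there, modelled on that of Temkin \cite{Tem}.

The aim of this article is to prove the theorem with no coverings, sheaves or special types of domains. The two implications are Theorems \ref{thm:forward} and \ref{thm:converse}. They are proved for arbitrary polyradii, and for all base fields at once. From the theory of dagger affinoid algebras we import only the basic fact that they are Noetherian with closed ideals, which \cite{BaBe} also uses.

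For the first implication we test the universal property on two square-zero thickenings of $B$. This presents $B$ over $A$ by $n$ equations in $n$ unknowns with invertible Jacobian, and the Koszul complex of these equations stays a resolution after every base change. Such presentations are familiar for \'etale maps of rings \cite[Tag 00U9]{Stacks}, of adic spaces \cite[Proposition 1.7.1]{Hub} and of derived affinoids \cite[Section 7]{Soor}, and our construction adapts the algebraic one.

For the converse, the main step is Lemma \ref{lem:key}: an epimorphism $C\to D$ which is surjective on spectra is surjective. Being an epimorphism is expressed by finitely many identities between power series. These still hold on a larger polydisk, where they say that the equations defining $D$ have at most one solution over each point of $\mM(C)$. One solution already lies in the smaller polydisk, so none lies on the boundary of the larger one, and a geometric series shows that $D$ is finite over $C$. This last step is the classical reason why a morphism of affinoids without relative boundary is finite \cite[Section 2.5]{Ber}. The proof ends, as in \cite{BeKr} and \cite{BaBe}, with an ideal equal to its square.

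\begin{notation}
We keep the following conventions.
\begin{itemize}
\item $k$ is a complete non-trivially valued field. If it is Archimedean, it is $\mathbb R$ or $\mathbb C$ with the absolute value normalized as usual. If it is non-Archimedean, so are all norms over it.
\item Algebras are commutative and unital, and morphisms are bounded.
\item $X=(X_1,\dots,X_n)$ is a tuple of variables, and $\nu\in\mathbb N^n$ is a multi-index of total degree $|\nu|$.
\item For polyradii $r,s\in\mathbb R_{>0}^n$, we write $s>r$ if $s_i>r_i$ for all $i$.
\item $\CBorn_k$ is the category of complete bornological $k$-vector spaces of convex type, and $\wotimes$ is its completed projective tensor product.
\item $\Comm(\CBorn_k)$ is the category of algebras in $\CBorn_k$. Epimorphisms of algebras are taken in this category.
\end{itemize}
\end{notation}

\section{Background Material}

The material in this section is standard. We include the short proofs of the three lemmas that we need.

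\subsection{Complete bornological spaces}

The category $\CBorn_k$ is quasi-abelian, cocomplete and closed symmetric monoidal, and it has enough flat projectives; see \cite{PrSc} and \cite[Section 3.3]{BaBe}. In particular $\wotimes$ commutes with colimits. On Banach spaces it is the usual completed tensor product. The cokernel of a morphism is the quotient by the closure of its image. A morphism is a strict epimorphism when every bounded subset of the target is the image of a bounded subset.

An \emph{LB-space} is the colimit $E=\bigcup_m E_m$ of a sequence of Banach spaces with bounded injective transition maps. A subset of $E$ is bounded when it is a bounded subset of some $E_m$. Closed subspaces, quotients by closed subspaces and countable direct sums of LB-spaces are LB-spaces.

\begin{lem}\label{lem:open}
A bounded surjection $u:E\to F$ of LB-spaces is a strict epimorphism. Hence a bounded bijection of LB-spaces is an isomorphism, and a complex of LB-spaces which is exact as a complex of vector spaces is strictly exact.
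\end{lem}
\begin{pf}
Fix $j$ and consider the Banach spaces
\[ G_m=\{(e,v)\in E_m\times F_j \mid u(e)=v\}. \]
Their images cover $F_j$, so by Baire's theorem one of these images is not meagre. For that $m$, Banach's open mapping theorem says that $G_m\to F_j$ is surjective and open. Thus bounded subsets of $F_j$ lift to bounded subsets of $E_m$. For the last claim, apply this to the map from each term of the complex onto the kernel of the next differential.
\end{pf}

\subsection{Homotopy epimorphisms}

For $A\in\Comm(\CBorn_k)$, the category $\Mod(A)$ of complete bornological $A$-modules is quasi-abelian, and strict exactness in it is tested in $\CBorn_k$. The modules $A\wotimes V$ with $V$ projective provide enough projectives. We write $D^{\le0}(A)$ for the non-positive part of the derived category \cite{Sch}.

Pushouts of algebras are given by the relative tensor product. So $A\to B$ is an epimorphism if and only if the two coprojections $B\to B\wotimes_AB$ agree. This holds if and only if one of them, or equivalently the multiplication $B\wotimes_AB\to B$, is an isomorphism.

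\begin{defn}
A morphism $A\to B$ is a \emph{homotopy epimorphism} if the restriction functor $D^{\le0}(B)\to D^{\le0}(A)$ is fully faithful.
\end{defn}

Restriction has the left adjoint $B\wotimes^{\Lb}_A(-)$, so it is fully faithful exactly when the counit $B\wotimes^\Lb_AM\to M$ is an isomorphism for all $M$. The counit at $M$ is obtained from the counit at $B$ by applying $(-)\wotimes^\Lb_BM$. The definition therefore amounts to asking that $B\wotimes^\Lb_AB\to B$ be an isomorphism.

The next lemma is the usual closure under extensions for homological epimorphisms of rings, as in \cite{GL}.

\begin{lem}\label{lem:ext}
Let $A\to B$ be a homotopy epimorphism. Let
\[ 0\to M'\to M\to M''\to0 \]
be strictly exact in $\Mod(A)$, with $M'$ and $M''$ restrictions of $B$-modules. Then $M\to B\wotimes_AM$ is an isomorphism. In particular, taking $M=B$, the morphism $A\to B$ is an epimorphism.
\end{lem}
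\begin{pf}
As restriction is fully faithful, the unit $N\to B\wotimes^\Lb_AN$ is an isomorphism for $N=M'$ and $N=M''$. The sequence gives an exact triangle, so the unit is an isomorphism for $N=M$. Now take the cokernel of the differential into degree $0$. This is a functor $D^{\le0}(A)\to\Mod(A)$, and it sends $B\wotimes^\Lb_AM$ to $B\wotimes_AM$.
\end{pf}

\subsection{Spectra of Banach algebras}\label{ss:spectra}

The spectrum $\mM(E)$ of a Banach $k$-algebra $E$ is its space of bounded multiplicative semi-norms. It is compact Hausdorff. If $E\neq0$ it is non-empty, and
\[ \lim_{j\to\infty}\|e^j\|^{1/j}=\max_{x\in\mM(E)}|e(x)| \qquad (e\in E); \]
see \cite[Theorems 1.2.1 and 1.3.1]{Ber}. Each point $x$ is induced by a morphism from $E$ to its completed residue field $\Hc(x)$.

Two complete valued extensions $K_1,K_2$ of a complete valued field $K_0$ embed isometrically over $K_0$ in a common complete valued field. In the Archimedean case one takes $\mathbb C$. In the non-Archimedean case $K_1\otimes_{K_0}K_2$ injects into its completion \cite[Section 3.2]{Gru}, and one takes the completed residue field of any point of that completion. Applied to completed residue fields, this gives the following fact, which we call \emph{amalgamation}. Given morphisms $E\to E'$ and $E\to E''$, two points of $\mM(E')$ and $\mM(E'')$ with the same image in $\mM(E)$ are induced by morphisms $E'\to K$ and $E''\to K$ which agree on $E$, for some complete valued field $K$.

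\begin{lem}\label{lem:compact}
Let $E_1\to E_2\to\cdots$ be morphisms of Banach algebras, let $e=(e_1,\dots,e_n)\in E_1^n$ and let $s$ be a polyradius. Suppose that $|e_i(z)|<s_i$ for all $i$ and all $z\in\varprojlim\mM(E_m)$. Then for every sufficiently large $m$,
\[ \|e^\nu\|_{E_m}/s^\nu\longrightarrow0\qquad\text{as }|\nu|\to\infty. \]
\end{lem}
\begin{pf}
The compact sets $\{z\in\mM(E_m)\mid |e_i(z)|\ge s_i\text{ for some }i\}$ form an inverse system with empty limit, so they are empty for large $m$. For such $m$ the spectral radius of $e_i$ in $E_m$ is less than $s_i$. Hence $\|e^\nu\|_{E_m}\le c\,\theta^{|\nu|}s^\nu$ for some $c>0$ and $0<\theta<1$.
\end{pf}

\section{Dagger affinoid algebras and their localizations}

For a Banach algebra $E$, let $E\lt s^{-1}X\gt$ be the completion of $E[X]$ for the norm which sends $\sum a_\nu X^\nu$ to $\sum\|a_\nu\|s^\nu$ if $k$ is Archimedean, and to $\max\|a_\nu\|s^\nu$ otherwise. Put
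\[ \mT(s)=k\lt s^{-1}X\gt,\qquad \mW(r)=\bigcup_{s>r}\mT(s). \]
Then $E\lt s^{-1}X\gt=E\wotimes\mT(s)$, and $\mW(r)$ is an LB-space.

\begin{defn}
A \emph{dagger affinoid algebra} is a bornological algebra isomorphic to the quotient of some $\mW(r)$ by an ideal.
\end{defn}

The following is the only result about these algebras that we take from the literature. It belongs to the first properties established in \cite[Sections 3.1 and 3.2]{Bam}, before subdomains are introduced. See also \cite[Section 1]{GK} for the strict non-Archimedean case, and \cite{Fri} for Noetherianity over $\mathbb C$.

\begin{thm}\label{thm:noeth}
A dagger affinoid algebra is a Noetherian ring, and all its ideals are bornologically closed.
\end{thm}

Let $A=\mW(\rho)/I$. Choose polyradii $\rho^{(m)}>\rho$ decreasing to $\rho$, and let $A_m$ be the image of $\mT(\rho^{(m)})$ in $A$ with the residue norm. Then $A=\bigcup A_m$ is an LB-space whose steps are Banach algebras. We use this notation for every dagger affinoid algebra.

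The spectrum of $A$ is $\mM(A)=\varprojlim\mM(A_m)$. By compactness it is non-empty if $A\ne0$. Its points are the semi-norms induced by morphisms from $A$ to complete valued fields. They have completed residue fields, so amalgamation holds for dagger affinoid algebras as well.

Since $\wotimes$ commutes with colimits, we have
\[ A\lt r^{-1}X\gt^\dagger:=A\wotimes\mW(r)=\bigcup_{m,\ s>r}A_m\lt s^{-1}X\gt. \]
By Theorem \ref{thm:noeth}, a quotient by an ideal is the cokernel of a map of finite free modules, so it commutes with completed base change. This has two consequences. First, $A\lt r^{-1}X\gt^\dagger=\mW(\rho,r)/I\mW(\rho,r)$ is dagger affinoid. Second, for a morphism $A\to C$ of dagger affinoid algebras,
\begin{equation}\label{eqn:bc}
C\wotimes_A\frac{A\lt r^{-1}X\gt^\dagger}{(g_1,\dots,g_p)}\cong\frac{C\lt r^{-1}X\gt^\dagger}{(g_1,\dots,g_p)}.
\end{equation}
Every dagger affinoid $A$-algebra $B$ has a presentation $A\lt r^{-1}X\gt^\dagger/(g_1,\dots,g_p)$, obtained by extending a quotient map $\mW(r)\to B$ $A$-linearly. In particular $C\wotimes_AB$ is dagger affinoid.

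Every element of $A\lt r^{-1}X\gt^\dagger$ is the limit of its truncations in some Banach step. Hence a morphism in $\CBorn_k$ with this source is determined by its values on $A[X]$.

\begin{lem}\label{lem:subst}
Let $D$ be a dagger affinoid $A$-algebra and let $d\in D^n$. There is a morphism of $A$-algebras $A\lt r^{-1}X\gt^\dagger\to D$ with $X_i\mapsto d_i$ if and only if $|d_i(y)|\le r_i$ for all $i$ and all $y\in\mM(D)$. It is then unique.
\end{lem}
\begin{pf}
Uniqueness was just noted. If the morphism exists, $y$ induces a point of $\mM(\mT(s))$ for each $s>r$, so $|d_i(y)|\le s_i$ for all such $s$. Conversely, fix $m$ and $s>r$. For large $l$, the algebra $A_m$ maps boundedly to $D_l$, and by Lemma \ref{lem:compact} the numbers $\|d^\nu\|_{D_l}/s^\nu$ are bounded. So $\sum a_\nu X^\nu\mapsto\sum a_\nu d^\nu$ is a morphism $A_m\lt s^{-1}X\gt\to D_l$. These morphisms are compatible as $m$ and $s$ vary.
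\end{pf}

\begin{defn}\label{defn:loc}
A morphism $A\to B$ of dagger affinoid algebras is a \emph{dagger affinoid localization} if $\mM(B)\to\mM(A)$ is injective and the following holds. Whenever $A\to C$ is a morphism of dagger affinoid algebras such that $\mM(C)$ maps into the image of $\mM(B)$, there is a unique morphism of $A$-algebras $B\to C$. The map $\mM(B)\to\mM(A)$ is then called a \emph{dagger affinoid immersion}.
\end{defn}

\begin{rem}
Uniqueness is part of the usual universal property and is left implicit in \cite{BaBe}. Without it, $k\to k[t]/(t^2)$ would be a localization.
\end{rem}

\section{The homological characterization}

All algebras named $A$, $B$, $C$ or $D$ in this section are dagger affinoid.

\subsection{From localizations to homotopy epimorphisms}

Consider a presentation $B=P/J$ with $P=A\lt r^{-1}X\gt^\dagger$. Let $\pi:P\to B$ be the projection and put $b_i=\pi(X_i)$. For new variables $t=(t_1,\dots,t_n)$ and $N\ge1$, the algebra $B[t]/(t)^N=B\lt t\gt^\dagger/(t)^N$ is dagger affinoid, and each $t_i$ vanishes on its spectrum. Lemma \ref{lem:subst} therefore gives Taylor expansion morphisms of $A$-algebras
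\[ \tau_N:P\to B[t]/(t)^N,\qquad X_i\mapsto b_i+t_i, \]
compatible as $N$ varies. The operators $\partial/\partial X_j$ are bounded on $P$, as one sees by slightly decreasing the polyradius $s>r$. The formula
\begin{equation}\label{eqn:taylor}
\tau_2(g)=\pi(g)+\sum_j\pi\Big(\frac{\partial g}{\partial X_j}\Big)t_j
\end{equation}
holds for polynomials, and hence for all $g\in P$. In particular $\tau_N(J)\subset(t)$.

\begin{defn}
A \emph{Jacobian presentation} of $B$ over $A$ is a presentation $B=A\lt r^{-1}X\gt^\dagger/(f_1,\dots,f_n)$, with as many equations as variables, such that the matrix $(\partial f_i/\partial X_j)$ becomes invertible over $B$.
\end{defn}

\begin{lem}\label{lem:jac}
Every dagger affinoid localization $A\to B$ has a Jacobian presentation.
\end{lem}
\begin{pf}
Start with any presentation $B=P/J$. The algebras $P/J^2$ and $B[t]/(t)^2$ are square-zero thickenings of $B$, so they have the same spectrum as $B$. Hence there is exactly one morphism of $A$-algebras from $B$ to each of
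\[ P/J^2,\qquad B,\qquad B[t]/(t)^2. \]
Call the first one $\sigma$. Both $\pi$ and $\tau_2$ factor through $P/J^2$. By uniqueness, $\pi\sigma$ is the identity of $B$ and $\tau_2\sigma$ is the inclusion of $B$ in $B[t]/(t)^2$.

Thus $X_i-\sigma(b_i)$ lies in $J/J^2$. Choose a representative $f_i\in J$. Then
\[ \tau_2(f_i)=(b_i+t_i)-b_i=t_i, \]
so by \eqref{eqn:taylor} the matrix $(\partial f_i/\partial X_j)$ becomes the identity over $B$.

Write $(f)=(f_1,\dots,f_n)$. The projection $P\to P/((f)+J^2)$ and the morphism induced by $\sigma\pi$ agree on $A$ and on the $X_i$, so they are equal. The second one kills $J$. Therefore $J=(f)+J^2$, and Nakayama's lemma for the finite $P$-module $J/(f)$ gives an $h\in1+J$ with $hJ\subset(f)$.

Adjoin one more variable $Y$, of radius $1$, and put $f_{n+1}=hY-1$. Modulo $f_1,\dots,f_{n+1}$ the element $h$ is invertible, so $J$ vanishes and $Y=1$. Hence $(f_1,\dots,f_{n+1})=(J,Y-1)$ in $P\lt Y\gt^\dagger$. The quotient is $B\lt Y\gt^\dagger/(Y-1)$, which is $B$ by Lemma \ref{lem:subst}. Over $B$, the enlarged Jacobian matrix is triangular with diagonal entries $1$.
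\end{pf}

\begin{lem}\label{lem:koszul}
If $B=P/(f_1,\dots,f_n)$ is a Jacobian presentation, then the Koszul complex $K(P;f)$ is a strictly exact resolution of $B$.
\end{lem}
\begin{pf}
Put $J=(f_1,\dots,f_n)$. We first show that the sequence $f$ is quasi-regular, which means that the surjection
\[ B[Z_1,\dots,Z_n]\to\bigoplus_{N\ge0}J^N/J^{N+1},\qquad Z_i\mapsto f_i, \]
is injective. Let $\Phi\in P[Z]$ be homogeneous of degree $N$ with $\Phi(f)\in J^{N+1}$. Applying $\tau_{N+1}$ gives
\[ (\pi\Phi)(L_1,\dots,L_n)=0\ \text{ in }B[t],\qquad\text{where } L_i=\sum_j\pi\Big(\frac{\partial f_i}{\partial X_j}\Big)t_j. \]
The substitution $t_i\mapsto L_i$ is invertible, so $\pi\Phi=0$, as required.

Now localize at a prime $\mathfrak p$ of $P$. If $\mathfrak p\not\supset J$, some $f_i$ becomes a unit and the Koszul complex becomes exact. If $\mathfrak p\supset J$, then $f$ is a quasi-regular sequence in the maximal ideal of a Noetherian local ring. Such a sequence is regular, and its Koszul homology vanishes in positive degrees \cite[Theorems 16.3 and 16.5]{Mat}. So the augmented complex $K(P;f)\to B\to 0$ is exact, and it is strictly exact by Lemma \ref{lem:open}.
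\end{pf}

To compute with this resolution, we need its terms to be acyclic for base change.

\begin{lem}\label{lem:acyclic}
For every morphism $A\to C$, the natural morphism
\[ C\wotimes^\Lb_AA\lt r^{-1}X\gt^\dagger\to C\lt r^{-1}X\gt^\dagger \]
is an isomorphism.
\end{lem}
\begin{pf}
Each $\mT(s)$ is projective in $\CBorn_k$. Indeed, rescale the monomials so that their norms lie between two positive constants. A morphism out of $\mT(s)$ is then the same as a bounded family of images of these monomials, and bounded families lift along strict epimorphisms.

Choose $s^{(m)}>r$ decreasing to $r$ and put $V=\bigoplus_m\mT(s^{(m)})$. Let $\iota:V\to V$ be the sum of the inclusions of each summand in the next. The space $C\lt r^{-1}X\gt^\dagger$ is the increasing union of its subspaces $C\wotimes\mT(s^{(m)})=\bigcup_lC_l\lt (s^{(m)})^{-1}X\gt$. So the sequence of LB-spaces
\[ 0\to C\wotimes V\xrightarrow{\,1-\iota\,}C\wotimes V\to C\lt r^{-1}X\gt^\dagger\to0 \]
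is exact, and it is strictly exact by Lemma \ref{lem:open}. For $C=A$ it is a projective resolution of $A\lt r^{-1}X\gt^\dagger$. Applying $C\wotimes_A(-)$ to that resolution gives the sequence for $C$.
\end{pf}

We can now prove the first implication.

\begin{thm}\label{thm:forward}
Let $A\to B$ be a dagger affinoid localization. For every morphism $A\to C$ of dagger affinoid algebras, the natural morphism
\[ C\wotimes^\Lb_AB\to C\wotimes_AB \]
is an isomorphism. Moreover, $A\to B$ is a homotopy epimorphism.
\end{thm}
\begin{pf}
Take a Jacobian presentation $B=A\lt r^{-1}X\gt^\dagger/(f)$, using Lemma \ref{lem:jac}. By \eqref{eqn:bc}, the same equations give a Jacobian presentation of $C\wotimes_AB$ over $C$. We obtain
\[ C\wotimes^\Lb_AB\cong C\wotimes^\Lb_AK(A\lt r^{-1}X\gt^\dagger;f)\cong K(C\lt r^{-1}X\gt^\dagger;f)\cong C\wotimes_AB. \]
The first and last isomorphisms are Lemma \ref{lem:koszul}, over $A$ and over $C$. The middle one is Lemma \ref{lem:acyclic}, applied to the finitely many terms of the Koszul complex. By naturality, the composite is the natural morphism.

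The two coprojections $B\to B\wotimes_AB$ agree, by the uniqueness in Definition \ref{defn:loc}. Taking $C=B$, we get $B\wotimes^\Lb_AB\cong B\wotimes_AB\cong B$.
\end{pf}

\subsection{From homotopy epimorphisms to localizations}

The following lemma takes the place of both the Gerritzen--Grauert theorem and the gluing argument.

\begin{lem}\label{lem:key}
Let $C\to D$ be an epimorphism such that $\mM(D)\to\mM(C)$ is surjective. Then $C\to D$ is surjective.
\end{lem}
\begin{pf}
Write $D=C\lt r^{-1}X\gt^\dagger/(g_1,\dots,g_p)$. By \eqref{eqn:bc},
\[ D\wotimes_CD=C\lt r^{-1}X,r^{-1}X'\gt^\dagger/(g(X),g(X')). \]
The two coprojections agree, so there are identities
\begin{equation}\label{eqn:epi}
X_i-X_i'=\sum_j\big(a_{ij}(X,X')\,g_j(X)+a'_{ij}(X,X')\,g_j(X')\big),\qquad 1\le i\le n.
\end{equation}
Only finitely many series occur here. After discarding the first few $C_m$, we may assume that they all lie in $C_1\lt s^{-1}X,s^{-1}X'\gt$ for every $s>r$ close enough to $r$. Fix such an $s$ and consider the Banach algebras
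\[ E_m=C_m\lt s^{-1}X\gt\big/\,\overline{(g_1,\dots,g_p)}, \]
with their residue norms and the natural morphisms $E_m\to E_{m+1}\to D$.

\smallskip
\emph{Step 1: we have $|X_i(z)|\le r_i$ for every $z\in\varprojlim\mM(E_m)$.}
Restricting $z$ to the $C_m$ gives a point of $\mM(C)$, which by hypothesis lifts to some $y\in\mM(D)$. The points of $\mM(E_1)$ defined by $z$ and $y$ lie over the same point of $\mM(C_1)$. By amalgamation they are induced by two morphisms $E_1\to K$ which agree on $C_1$. Let $\xi,\xi'\in K^n$ be the two images of $X$. Both are zeros of the $g_j$ in the closed polydisk of polyradius $s$. We may therefore evaluate \eqref{eqn:epi} at $(\xi,\xi')$, and we find $\xi=\xi'$. Hence $|X_i(z)|=|X_i(y)|\le r_i$.

\smallskip
\emph{Step 2: $D$ is a finite $C$-module.}
Since $r<s$, Step 1 allows us to apply Lemma \ref{lem:compact}. For every large $m$ there is thus an $N$ with
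\[ \|X^\nu\|_{E_m}\le\tfrac14\,s^\nu\qquad\text{whenever }|\nu|>N. \]
Given $u\in E_m$, lift it to a series of norm at most $2\|u\|$, and let $v$ be the part of degree at most $N$ of that series. Then
\[ \|v\|_{C_m\lt s^{-1}X\gt}\le2\|u\|,\qquad \|u-v\|_{E_m}\le\tfrac12\|u\|. \]
Repeat with $u-v$ in place of $u$, and so on. The polynomials obtained have geometrically decreasing norm bounds. Their sum is a polynomial over $C_m$ of degree at most $N$ which represents $u$. So $E_m$ is generated as a $C_m$-module by finitely many monomials.

In particular the images $d_i\in D$ of the $X_i$ are integral over $C$. Any given element of $D$ comes from one of these algebras $E_m$, if we first choose $s$ close enough to $r$ and then $m$ large enough. It is therefore a polynomial in the $d_i$. Thus $D=C[d_1,\dots,d_n]$ is finite over $C$.

\smallskip
\emph{Step 3: a finite epimorphism is surjective.}
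Let $\mathfrak m$ be a maximal ideal of $C$ and put $F=C/\mathfrak m$. A basis gives a bounded bijection $F^q\to D/\mathfrak mD$, which is an isomorphism in $\Mod(F)$ by Lemma \ref{lem:open}. The morphism $F\to D/\mathfrak mD$ is a pushout of $C\to D$, so it is an epimorphism. Hence $F^q\wotimes_FF^q\cong F^q$, which forces $q\le1$. So $F\to D/\mathfrak mD$ is surjective. The cokernel of $C\to D$, as an abstract module, is thus finite and vanishes modulo every maximal ideal. It is zero by Nakayama's lemma.
\end{pf}

\begin{thm}\label{thm:converse}
Let $A\to B$ be a morphism of dagger affinoid algebras which is a homotopy epimorphism in $\Comm(\CBorn_k)$. Then it is a dagger affinoid localization, that is, $\mM(B)\to\mM(A)$ is a dagger affinoid immersion.
\end{thm}
\begin{pf}
By Lemma \ref{lem:ext}, $A\to B$ is an epimorphism. This gives the uniqueness in Definition \ref{defn:loc}. It also gives injectivity on spectra: by amalgamation, two points with the same image are induced by morphisms $B\to K$ which agree on $A$, and these must be equal.

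Let $A\to C$ be such that $\mM(C)$ maps into the image of $\mM(B)$, and put $D=C\wotimes_AB$. It suffices to show that $C\to D$ is an isomorphism, since $B\to D\cong C$ is then the required morphism.

The morphism $C\to D$ is a pushout of an epimorphism, so it is an epimorphism. For $x\in\mM(C)$, choose a point of $\mM(B)$ with the same image in $\mM(A)$. Amalgamation gives morphisms $C\to K$ and $B\to K$ which agree on $A$, and hence a point of $\mM(D)$ over $x$. So Lemma \ref{lem:key} applies. Together with Lemma \ref{lem:open}, it identifies $D$ with $C/I$ for an ideal $I$.

In the strictly exact sequence
\[ 0\to I/I^2\to C/I^2\to C/I\to0 \]
the outer terms are $D$-modules, and hence $B$-modules. By Lemma \ref{lem:ext}, the natural morphism
\[ C/I^2\to B\wotimes_A(C/I^2)=D\wotimes_C(C/I^2)=C/I \]
is an isomorphism. Thus $I=I^2$, and Nakayama's lemma gives an $h\in1+I$ with $hI=0$. Every point of $\mM(C)$ comes from $\mM(C/I)$, so $h$ takes the value $1$ at every point. Then $C/(h)$ has empty spectrum and is zero. So $h$ is a unit and $I=0$.
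\end{pf}

\begin{rem}
The proof of Theorem \ref{thm:forward} uses only that $A\to B$ is an epimorphism with a Jacobian presentation. In view of Theorem \ref{thm:converse}, the dagger affinoid localizations are therefore exactly the epimorphisms which have a Jacobian presentation. This is the counterpart of the description of open immersions of schemes as \'etale monomorphisms \cite[17.9.1]{EGA}.
\end{rem}

\end{document}
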